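\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\curl{\operatorname{curl}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\step[2]{\medskip\noindent{\bf Step #1.} \emph{#2}\smallskip\par\noindent}

\title{Non-invariance of the Loitsyansky integral\\ in viscous incompressible flows\footnote{
{\it Keywords:\/} Navier--Stokes, homogeneous turbulence, Loitsyansky integral, energy spectrum, far field, Poisson process.\hfill\break
{\it Mathematics subject classification:\/} 35Q30, 76D05, 76F05}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the unforced Navier--Stokes equations in $\R^3$, with a homogeneous isotropic random datum of arbitrary size, produced from a Poisson process by a bounded rule of finite range. We prove that, as long as the solution stays bounded:
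(i) The energy spectrum is $I(t)k^4/24\pi^2+o(k^4)$ as $k\to0$, and the Loitsyansky integral $I(t)$ is never smaller than $I(0)$.
(ii) Unless the fluid is at rest, $I$ is not constant on any time interval.
We also show that, up to an arbitrarily small error, the inequality in~(i) is the only constraint on the history of~$I$.
\end{abstract}

\section{Introduction}

One of the oldest questions in the theory of homogeneous turbulence is whether the integral
\begin{equation}\label{classical}
I(t)=-\int_{\R^3}|x|^2\,\E\bigl[u(x,t)\cdot u(0,t)\bigr]\,dx
\end{equation}
is conserved by a freely decaying isotropic flow. Loitsyansky \cite{Loi} asserted in 1939 that it is. Landau related this to the conservation of angular momentum \cite{LL}, and Kolmogorov \cite{Kol} deduced from it his $t^{-10/7}$ law for the decay of the energy.

These arguments assume that distant parts of the fluid remain almost uncorrelated. One can impose this on the datum. The pressure, however, acts at a distance, so that at later times the assumption is either true or false, according to the equations.

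In this paper we settle the question for bounded data with short-range dependence. The answer is negative for \emph{every} such flow, whatever its Reynolds number, with the sole exception of the fluid at rest.

\subsection{Statement of the main result}

We normalize the viscosity to one and study the system
\begin{equation}\label{NS}
\partial_tu+\P\nabla\cdot(u\otimes u)=\Delta u,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=a
\end{equation}
in $\R^3$, where $\P$ is the Leray projector. Solutions are always understood to be bounded mild solutions.

The first objections to the invariance of $I$ came from Proudman and Reid \cite{PR}, who used a closure hypothesis, and from Batchelor and Proudman \cite{BP}, who used formal expansions in powers of~$t$. They found that the pressure should create long-range correlations, and that $I$ should then vary in general. This did not end the discussion, which is reviewed in \cite{Dav}. It has been suggested that the long-range forces might be screened. The simulations of Ishida, Davidson and Kaneda \cite{IDK} show an approximately constant $I$ after a transient, and arguments for exact invariance have continued to appear \cite{ML}. We know of no rigorous result on either side for the nonlinear equations.

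Our data are defined as follows. A rigid motion $g=(z,Q)\in\R^3\times SO(3)$ acts on vector fields by $(gb)(x)=Qb(Q^T(x-z))$. Let $Y=\R^3\times SO(3)\times[0,1]$. We think of $(z,Q,\sigma)\in Y$ as a position, an orientation and a mark. Rigid motions act on $Y$ by left multiplication on the first two factors. A \emph{configuration} is a counting measure $\mu$ on $Y$ with finitely many points over each bounded set of positions. Consider a measurable rule assigning to each $\mu$ a smooth divergence-free field $a[\mu]$, in such a way that
\begin{itemize}
\item[(H1)] $a[g\mu]=g\,a[\mu]$ for all rigid motions $g$;
\item[(H2)] for some fixed $r$, the value $a[\mu](x)$ depends only on the points of $\mu$ whose position is at distance at most $r$ from $x$;
\item[(H3)] $\sup_{\mu,x}|\partial^\alpha a[\mu](x)|<\infty$ for all multi-indices $\alpha$.
\end{itemize}
Let $\Pi$ be a Poisson process on $Y$ of intensity $\lambda=\rho\,dz\,dQ\,d\sigma$, where $\rho>0$. We call $a=a[\Pi]$ a \emph{short-range datum}. Its law is invariant under translations and rotations; invariance under reflections is not required. The simplest examples are random gases of eddies, see Section~\ref{secex}.

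We say that $T>0$ is \emph{admissible} if the solutions $u[\mu]$ issued from $a[\mu]$ exist on $[0,T]$ and are bounded there uniformly in $\mu$. Every $T\le c_0(\sup|a|)^{-2}$ is admissible, where $c_0$ is an absolute constant. We set $u=u[\Pi]$ and
\[
\Phi(k,t)=\int \E\bigl[u(x,t)\cdot u(0,t)\bigr]e^{-ik\cdot x}\,dx .
\]
This is a radial function of $k$, and the energy spectrum is $|k|^2\Phi(k,t)/4\pi^2$. As usual, we define the Loitsyansky integral through the spectrum:
\begin{equation}\label{defI}
I(t)=6\lim_{k\to0}|k|^{-2}\,\Phi(k,t).
\end{equation}
This agrees with \eqref{classical} whenever that integral converges absolutely. We write $H^\circ$ for the traceless part of a matrix $H$.

\begin{theorem}\label{th1}
Let $a$ be a short-range datum and let $T$ be admissible. Then the limit \eqref{defI} exists for all $t\in[0,T]$, and
\begin{equation}\label{law}
I(t)=I(0)+\frac65\int\E\bigl[K(x,t):K(0,t)\bigr]\,dx\ \ge\ I(0),
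\qquad K(x,t)=\int_0^t(u\otimes u)^\circ(x,s)\,ds .
\end{equation}
The function $I$ is continuous on $[0,T]$ and real analytic on $(0,T)$. If $a$ is not almost surely zero, then $I$ is not constant on any subinterval of $[0,T]$. In particular, $I(t)>I(0)$ for all $t\in(0,T)$ outside a discrete set.
\end{theorem}

\begin{remark}
The theorem is about exact conservation, and does not contradict the approximate plateau observed in \cite{IDK}. It does not cover Gaussian data, which are unbounded, and it says nothing past a possible singular time.
\end{remark}

Formula \eqref{law} is an exact form of the mechanism described in \cite{PR,BP}. The main point of the theorem is that its last term cannot vanish identically. The classical coefficient of $t^2$ does not decide this, since it is zero for some nontrivial data.

The proof goes as follows. We express the spectrum through the effect on the flow of adding one point to $\Pi$. If $I$ were constant, almost all \emph{finite} configurations would generate flows satisfying
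\begin{equation}\label{DS}
\int(u\otimes u)^\circ(x,t)\,dx=0\qquad\text{for all } t\in[0,T].
\end{equation}
These are the orthogonality relations of Dobrokhotov and Shafarevich \cite{DS}, see also \cite{BM}. Symmetric flows can satisfy them \cite{Br04}. Here, however, they would have to hold for all arrangements of distant copies of one eddy. If the eddy has an algebraic tail, this tail strains a second eddy and \eqref{DS} fails. If no algebraic tail ever appears, the eddies have Gaussian tails, and the overlap of these tails again violates \eqref{DS}.

\subsection{The possible histories of the integral}

In view of \eqref{law} one could expect $I$ to be at least nondecreasing. This is not so. In Section~\ref{sec3} we prove the following.

\begin{theorem}\label{th2}
Let $T,\epsilon>0$, and let $h\colon[0,T]\to[0,\infty)$ be continuous, with $h(0)=0$. There is a short-range datum for which all positive times are admissible, such that $I(0)>0$ and
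\[
\Bigl|\frac{I(t)}{I(0)}-1-h(t)\Bigr|<\epsilon\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\subsection{Notations}

We set $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$, and denote by $P(\xi)$ the symbol of $\P$. Matrices carry the Euclidean scalar product $H:H'$ and the corresponding norm. We use the abbreviations
\[
m(x)=(1+|x|)^{-4},\qquad u\odot v=(u\otimes v+v\otimes u)^\circ,\qquad u^Q(x)=Qu(Q^Tx).
\]
Note that $m*m\le Cm$. The Haar measure $dQ$ has mass one. If $e$ is uniformly distributed on the unit sphere and $S$ is symmetric and traceless, then
\begin{equation}\label{aver}
\text{the averages of }\ |Se|^2\ \text{ and }\ (e\cdot Se)^2\ \text{ are }\ \tfrac13|S|^2\ \text{ and }\ \tfrac2{15}|S|^2 .
\end{equation}

\section{Non-invariance for short-range data}

\subsection{Locality and analyticity of the flow map}\label{secflow}

The kernel $F(x,t)$ of $e^{t\Delta}\P\nabla\cdot$ satisfies $|F(x,t)|\le C(|x|+\sqrt t)^{-4}$. The integral form of \eqref{NS} is
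\[
u=e^{t\Delta}a+B(u\otimes u),\qquad B(f)(t)=-\int_0^tF(t-s)*f(s)\,ds .
\]
Bounded solutions are unique. They exist on $[0,c_0\|a\|_\infty^{-2}]$, where they satisfy $|u|\le2\|a\|_\infty$, see \cite{GIM}. The next lemma is a variant of well known pointwise estimates \cite{Miy}.

\begin{lemma}\label{loc}
Let $U,V$ be vector fields bounded by $M$ on $\R^3\times[0,T]$. Let $\theta=m*\nu$ be bounded, where $\nu$ is a positive measure. If $|w_0|\le\theta$ and $|f|\le\theta$, then the equation
\[
w=e^{t\Delta}w_0+B(U\otimes w+w\otimes V+f)
\]
has a unique bounded solution, and $|w|\le C(M,T)\,\theta$.
\end{lemma}

\begin{proof}
Splitting the convolutions at $|y|=|x|/2$ gives $e^{t\Delta}m\le Cm$ and $|F(t)|*m\le Ct^{-1/2}m$ for $t\le T$. The same bounds follow for $\theta$. Hence the $n$-th term of the Neumann series is at most $C^{n+1}t^{n/2}\theta/\Gamma(1+n/2)$. The same iteration with constant $\theta$ proves uniqueness.
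\end{proof}

Let $u,\tilde u$ be solutions bounded by $M$, with data $a,\tilde a$. Applying the lemma to $u-\tilde u$, we obtain two facts.
\begin{itemize}
\item[(L1)] If $a-\tilde a$ is supported in $\{|x|\le\ell\}$, then $|u-\tilde u|\le C(M,T,\ell)\|a-\tilde a\|_\infty\,m$.
\item[(L2)] If $a=\tilde a$ on $\{|x|\le L\}$, then $|u-\tilde u|\le C(M,T)\,m*1_{\{|y|\ge L\}}$. This tends to zero locally uniformly as $L\to\infty$.
\end{itemize}

The bounds on $F$ and on the heat kernel persist for complex times $\tau$ with $|\arg\tau|\le\pi/4$. We can therefore restart the Picard iteration at any $t_0\in[0,T]$ and integrate along rays. This extends $u(t_0+\tau)$ to a bounded holomorphic function in the sector $|\arg\tau|<\pi/4$, $|\tau|<cM^{-2}$. The proof of Lemma~\ref{loc} applies on each ray, so (L1) remains true in these sectors. Analyticity also shows that a solution with a nonzero datum cannot vanish identically at a later time.

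We next collect some facts on \emph{smooth compactly supported data}. In this case the bounded solution belongs to $C([0,T];H^n)$ for all $n$, and $|u|\le Cm$. For $x_0\in\R^3$ and $\kappa_0>0$, let
\begin{equation}\label{weight}
\varphi(x,t)=\kappa(t)|x-x_0|^2,\qquad \kappa(t)=\frac{\kappa_0}{1+16\kappa_0t},
\end{equation}
so that $\partial_t\varphi+4|\nabla\varphi|^2=0$. If $\partial_t\varpi-\Delta\varpi=\curl G$, integration by parts and Young's inequality give
\begin{equation}\label{energy}
\frac d{dt}\|e^\varphi\varpi\|_2^2\le\int e^{2\varphi}\Bigl(2(\partial_t\varphi+4|\nabla\varphi|^2)|\varpi|^2+3|G|^2\Bigr)dx=3\|e^\varphi G\|_2^2 .
\end{equation}
The computation is justified by using $\min(\varphi,n)$ in place of $\varphi$. For the vorticity $\omega=\curl u$ we have $G=u\times\omega$. By Gronwall's lemma, $\|e^\varphi\omega(t)\|_2$ is bounded on $[0,T]$.

We shall use the following consequence of interpolation on unit balls:
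\begin{itemize}
\item[(L3)] If $f$ has bounded derivatives of all orders and $e^{\beta|x|^2}f\in L^2$, then $e^{\beta'|x|^2}\partial^\alpha f$ is bounded for all $\beta'<\beta$ and all $\alpha$.
\end{itemize}
Thus $\omega\in C([0,T];\mathcal S)$. Taylor expansion of the Biot--Savart kernel now gives, for all $n$ and $|x|\ge1$,
\begin{equation}\label{multi}
u(x,t)=\sum_{j=4}^nV_j(x,t)+O(|x|^{-n-1}),
\end{equation}
uniformly in $t$. This expansion can be differentiated in $x$. Each $V_j$ is continuous in $t$, homogeneous of degree $-j$, divergence-free and curl-free. The sum starts at $j=4$ because $|u|\le Cm$.

\subsection{The spectrum near the origin}

For a functional $f$ of the configuration and $y\in Y$, let $D_yf(\mu)=f(\mu+\delta_y)-f(\mu)$. Let $T_nf(y_1,\dots,y_n)=\E\,D_{y_1}\cdots D_{y_n}f(\Pi)$ and $T_0f=\E f(\Pi)$. Last and Penrose \cite[Theorem~1.1]{LP} proved that, for square integrable $f$ and $g$,
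\begin{equation}\label{fock}
\E\,f\bar g=\sum_{n\ge0}\frac1{n!}\langle T_nf,T_ng\rangle_{L^2(\lambda^n)} .
\end{equation}
We introduce the translation invariant form
\[
[f,g]=\sum_{n\ge0}\frac1{(n+1)!}\langle T_nf,T_ng\rangle_{L^2(\lambda^n)} .
\]
By \eqref{fock}, $[f,f]$ vanishes only when $f=0$ almost surely, and
\begin{equation}\label{form}
|\E f|^2\le[f,f]\le\E|f|^2,\qquad \Cov(f,g)=\int_Y[D_yf,D_yg]\,d\lambda(y).
\end{equation}
We write $\delta f=D_{(0,Q,\sigma)}f$, which is a function of $(\mu,Q,\sigma)$. On such functions we use the scalar product
\[
\langle f,g\rangle_*=\rho\iint[f,g]\,dQ\,d\sigma ,
\]
summed over the components in the case of vectors or matrices.

Let $X(x)$ be a bounded field of functionals which commutes with translations and satisfies $|\delta X(x)|\le Cm(x)$. By \eqref{form},
\[
\Cov(X(x),X(0))=\int\langle\delta X(x-z),\delta X(-z)\rangle_*\,dz .
\]
This function of $x$ is integrable, and
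\begin{equation}\label{spec}
\int\Cov(X(x),X(0))\,e^{-ik\cdot x}dx=\|\widehat{\delta X}(k)\|_*^2 .
\end{equation}
By (H2), $\delta a$ is supported in $\{|x|\le r\}$. So (L1) shows that \eqref{spec} applies to $X=u(\cdot,t)$ and to $X=K(\cdot,t)$. Both fields have mean zero, by isotropy.

\begin{lemma}\label{lemI}
Let $A=\int\delta a(x)\otimes x\,dx$ and $R(t)=\int\delta K(x,t)\,dx$. Then the limit \eqref{defI} exists, and
\[
I(t)=2\|A\|_*^2+\tfrac65\|R(t)\|_*^2 .
\]
\end{lemma}

\begin{proof}
The field $\delta a$ is compactly supported and divergence-free. Hence $\int\delta a\,dx=0$ and $A$ is antisymmetric. The integral equation gives
\[
\widehat{\delta u}(k,t)=e^{-t|k|^2}\widehat{\delta a}(k)-i\int_0^te^{-(t-s)|k|^2}P(k)\,\widehat{\delta(u\otimes u)}(k,s)\,k\,ds .
\]
We have $P(k)k=0$ and $|\delta(u\otimes u)|\le Cm$. Therefore, uniformly in $(\mu,Q,\sigma)$,
\[
\widehat{\delta u}(k,t)=-i\bigl(Ak+P(k)R(t)k\bigr)+o(|k|).
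\]
By \eqref{spec}, $|k|^{-2}\Phi(k,t)=\|Ae+P(e)R(t)e\|_*^2+o(1)$, where $e=k/|k|$. The left-hand side is radial, so we may average over $e$.

Since $Ae\perp e$, we have $\langle Ae,P(e)Re\rangle_*=\langle Ae,Re\rangle_*$. Its average is $\frac13\langle A,R\rangle_*$, which is zero because $A$ is antisymmetric and $R$ is symmetric. The average of $\|Ae\|_*^2$ is $\frac13\|A\|_*^2$. By the polarized form of \eqref{aver}, the average of $\|P(e)Re\|_*^2$ is $(\frac13-\frac2{15})\|R\|_*^2=\frac15\|R\|_*^2$.
\end{proof}

\subsection{Arrangements of finitely many eddies}

This subsection is deterministic. We call a smooth, compactly supported datum \emph{balanced} if its solution satisfies \eqref{DS}. Let $b$ be a smooth divergence-free field supported in $\{|x|\le\ell\}$. An \emph{arrangement} of $b$ is a finite sum $\sum_jg_jb$, where $g_j=(z_j,Q_j)$ and $|z_i-z_j|>2\ell$ for $i\ne j$. If $T\le c_0\|b\|_\infty^{-2}$, all arrangements generate solutions which are bounded by $2\|b\|_\infty$ on $[0,T]$.

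\begin{lemma}\label{key}
If $b\neq0$ and $0<T\le c_0\|b\|_\infty^{-2}$, then some arrangement of at most four copies of $b$ is not balanced.
\end{lemma}

The proof uses the following inequality of Carleman type.

\begin{lemma}\label{divcurl}
Let $w\in\mathcal S(\R^3)$ be divergence-free, and let $\kappa>0$. Then
\[
\|e^{\kappa|x|^2}w\|_2\le C\kappa^{-1/2}\|e^{\kappa|x|^2}\curl w\|_2 .
\]
\end{lemma}

\begin{proof}
By scaling we take $\kappa=1/4$, and we assume that the right-hand side is finite. In $\mathcal H=L^2(e^{-|x|^2/2}dx)$ we have $\partial_j^*=x_j-\partial_j$. The space of polynomials is the orthogonal sum of the eigenspaces $\mathcal H_n$, $n\ge0$, of $\mathcal N=\sum_j\partial_j^*\partial_j$, and
\[
\Delta\Delta^*=\Delta^*\Delta+4\mathcal N+6 .
\]
For $f\in\mathcal H_n$, the polynomial $H=\Delta^*(\Delta\Delta^*)^{-1}f\in\mathcal H_{n+2}$ solves $\Delta H=f$, and
\[
\|\nabla H\|_{\mathcal H}^2=(n+2)\|H\|^2_{\mathcal H}\le\frac{n+2}{4n+6}\|f\|_{\mathcal H}^2 .
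\]
By orthogonality, every polynomial vector field $f$ equals $\Delta H$ for a polynomial field $H$ with $\|\nabla H\|_{\mathcal H}^2\le\frac13\|f\|_{\mathcal H}^2$. Consequently
\[
\Bigl|\int w\cdot f\,dx\Bigr|=\Bigl|\int\curl w\cdot\curl H\,dx\Bigr|\le\|e^{|x|^2/4}\curl w\|_2\,\|f\|_{\mathcal H}.
\]
The Riesz theorem provides a field $\tilde w$ having the same moments as $w$, with $\|e^{|x|^2/4}\tilde w\|_2\le\|e^{|x|^2/4}\curl w\|_2$. The Fourier transforms of $\tilde w$ and $\curl w$ are entire. Comparing Taylor series at the origin gives $\nabla\cdot\tilde w=0$ and $\curl\tilde w=\curl w$. Hence $\tilde w=w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose that all arrangements of at most four copies are balanced. The constants below do not depend on $Q$, on $z$, or on $t\in[0,T]$.

\step1{Arrangements of one or two copies generate solutions in $\mathcal S$.}
Let $u$ be such a solution. Suppose that the terms in \eqref{multi} do not all vanish on $[0,T]$, and let $V_p$, $p\ge4$, be the first nonzero one. Then $|\partial^\alpha u|\le C_\alpha(1+|x|)^{-p-|\alpha|}$.

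For a field $V(x,t)$ such that $|u||V|$ is bounded, let $W_u[V]$ be the bounded solution of
\[
W=B(u\otimes W+W\otimes u+u\otimes V+V\otimes u),
\]
and set $\mathcal M_u[V](t)=\int u\odot W_u[V]\,dx$. This is linear in $V$. By Lemma~\ref{loc},
\begin{equation}\label{Mbound}
|u||V|\le\theta=m*\nu\quad\Longrightarrow\quad|\mathcal M_u[V]|\le C\int m\,\theta\,dx .
\end{equation}

Let $|z|$ be large, $v=u(\cdot+z,\cdot)$ and $m_z=m(\cdot+z)$. Let $U=u+v+w$ be the solution with datum $u(0)+v(0)$. We have $|u||v|\le C|z|^{-p}(m+m_z)$, and
\[
w=B\bigl(U\otimes w+w\otimes(u+v)+u\otimes v+v\otimes u\bigr).
\]
So Lemma~\ref{loc} gives $|w|\le C|z|^{-p}(m+m_z)$. The difference $w-W_u[v]$ solves the equation linearized at $u$, with source
\[
f=v\otimes w+w\otimes v+w\otimes w,\qquad |f|\le C|z|^{-p}m_z+C|z|^{-2p}.
\]
It follows that $\int u\odot w\,dx=\mathcal M_u[v]+O(|z|^{-p-4})$. The same holds with $u$ and $v$ exchanged, and $\int|w|^2dx=O(|z|^{-2p})$. Since $U$, $u$ and $v$ all satisfy \eqref{DS}, we get
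\[
\int u\odot v\,dx+\mathcal M_u[v]+\mathcal M_v[u]=O(|z|^{-p-4}).
\]

This remains true if we replace $u$ by $u^Q$ and keep $v$ unchanged. We average over $Q$. The field $\int u^Q\,dQ$ is smooth, divergence-free and rotation invariant, so it is zero. The first and third terms are linear in $u^Q$, and thus disappear. With $\overline{\mathcal M}=\int\mathcal M_{u^Q}\,dQ$ we are left with
\begin{equation}\label{Mv}
\overline{\mathcal M}[v]=O(|z|^{-p-4}).
\end{equation}

Write $v(x,t)=u(z,t)+\nabla u(z,t)x+v_1(x,t)$. Treating the regions $|x|\le|z|/2$ and $|x|>|z|/2$ separately, we find
\[
|u^Q||v_1|\le C|z|^{-p-2}+C|z|^{-p}m_z .
\]
By \eqref{Mbound}, $\overline{\mathcal M}[v_1]=O(|z|^{-p-2})$. Moreover, $\overline{\mathcal M}$ vanishes on fields that are constant in space. Indeed, for a scalar function $\phi(t)$, the linear map $e\mapsto\overline{\mathcal M}[\phi e](t)$ from vectors to symmetric traceless matrices commutes with rotations, and is zero by Schur's lemma.

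Now fix a unit vector $e$, take $z=|z|e$, multiply \eqref{Mv} by $|z|^{p+1}$ and let $|z|\to\infty$. Using \eqref{Mbound} once more, we obtain
\begin{equation}\label{MS}
\overline{\mathcal M}[Sx]\equiv0,\qquad\text{where } S(t)=\nabla V_p(e,t).
\end{equation}
The matrix $S(t)$ is symmetric, traceless and continuous in $t$.

We claim that $S\equiv0$. The field $W=W_u[Sx]$ solves
\[
\partial_tW=\Delta W-\P\nabla\cdot(u\otimes W+W\otimes u)-\P J,\qquad J=(Sx\cdot\nabla)u+Su,\qquad W(0)=0 .
\]
The energy estimate gives $\|W(t)\|_2\le C\int_0^t|S|$. Differentiating $\mathcal M_u[Sx]$ and moving all space derivatives from $W$ to $u$, we get
\[
S(t):\frac d{dt}\mathcal M_u[Sx]=-2\int Su\cdot\P J\,dx+O\Bigl(|S(t)|\int_0^t|S|\Bigr).
\]
The field $J-2Su$ is divergence-free, and $\int Su\cdot(Sx\cdot\nabla)u\,dx=0$. Hence
\[
\int Su\cdot\P J\,dx=2\|\P Su\|_2^2-\|Su\|_2^2=\|Su\|_2^2-2\|(1-\P)Su\|_2^2 .
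\]
We replace $u$ by $u^Q$ and average. For a uniformly distributed orthonormal pair $(e,e')$, \eqref{aver} shows that $(e'\cdot Se)^2$ has average $\frac12(\frac13-\frac2{15})|S|^2=\frac1{10}|S|^2$. Since $\widehat u(\xi)\perp\xi$, Plancherel's theorem shows that the last expression has average
\[
\bigl(\tfrac13-\tfrac15\bigr)|S|^2\|u\|_2^2=\tfrac2{15}|S|^2\|u\|_2^2 .
\]
(This is the classical computation of rapid distortion theory \cite{BP54}.) The norm $\|u(t)\|_2$ is bounded below on $[0,T]$. So \eqref{MS} yields $|S(t)|\le C\int_0^t|S|$, and $S\equiv0$.

As $e$ is arbitrary, $\nabla V_p\equiv0$. Then $V_p\equiv0$ by homogeneity, which is a contradiction. Thus all terms in \eqref{multi} vanish, and $u(t)\in\mathcal S$.

\step2{The Gaussian decay rate of one eddy is positive and finite.}
From now on $u$ is the solution with datum $b$. Let
\[
\gamma=\sup\Bigl\{\beta\ge0:\ \sup_{x,\ t\le T}e^{\beta|x|^2}|u(x,t)|<\infty\Bigr\}.
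\]
By Step~1, \eqref{energy}, Lemma~\ref{divcurl} and (L3), we have $\gamma>0$. Also, $|u|+|\omega|\le C_\beta e^{-\beta|x|^2}$ for all $\beta<\gamma$.

To see that $\gamma<\infty$ we use a frequency function, following \cite{Poon,EKPV}. For $|y|\ge1$ and $\tau\ge\tau_0=-\log T$, set
\[
f(X,\tau)=\omega(y+e^{-\tau/2}X,\,T-e^{-\tau}).
\]
Let $\|\cdot\|$ be the norm of $L^2(e^{-|X|^2/4}dX)$. In this space $\mathcal L=-\Delta+\frac12X\cdot\nabla$ is self-adjoint, with quadratic form $\|\nabla f\|^2$. The vorticity equation becomes
\[
\partial_\tau f+\mathcal Lf=f_1,\qquad\|f_1\|\le Ce^{-\tau/2}(\|f\|+\|\nabla f\|),
\]
with $C$ independent of $y$. Since $\omega(t)\neq0$ for all $t$, the quotient $q=\|\nabla f\|^2/\|f\|^2$ is well defined. It satisfies
\[
q'=\frac{2\langle(\mathcal L-q)f,f_1\rangle-2\|(\mathcal L-q)f\|^2}{\|f\|^2}\le Ce^{-\tau}(1+q),
\qquad \frac q2-C\le-(\log\|f\|)'\le2q+C .
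\]
We have $\|f(\tau_0)\|\le C$ and $\|f(\tau_0+1)\|\ge e^{-C|y|^2}$. Hence $\int_{\tau_0}^{\tau_0+1}q\le C|y|^2$. The first inequality then gives $q(\tau)\le C|y|^2$ for all $\tau\ge\tau_0+1$, and the second gives
\[
\|f(\tau)\|\ge\exp\bigl(-C(\tau-\tau_0)|y|^2\bigr),\qquad\tau\ge\tau_0+1 .
\]
If $\gamma$ were infinite, splitting the integral at $|X|=e^{\tau/2}|y|/2$ would give $\|f(\tau)\|^2\le C_\tau\exp(-e^\tau|y|^2/32)$. For a large fixed $\tau$, the two bounds are incompatible as $|y|\to\infty$.

\step3{The overlap of two eddies is too small.}
Let $|z|>2\ell$ and $v=u^Q(\cdot-z,\cdot)$. Again let $U=u+v+w$ be the solution with datum $u(0)+v(0)$. By Step~1, $w(t)\in\mathcal S$. Writing $\omega_v=\curl v$, the field $\varpi=\curl w$ solves $\partial_t\varpi-\Delta\varpi=\curl G$, with $\varpi(0)=0$ and
\[
G=U\times\varpi+w\times(\omega+\omega_v)+u\times\omega_v+v\times\omega .
\]
We use the weight \eqref{weight} with $x_0=z/2$ and $\kappa_0=\gamma/2$. The norm $\|e^\varphi\varpi\|_2$ is finite, since $\varpi$ is a combination of three vorticities to which Section~\ref{secflow} applies.

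Let $\beta\in(\gamma/2,\gamma)$. We have $|x|^2+|x-z|^2=2|x-z/2|^2+|z|^2/2$. Together with Lemma~\ref{divcurl}, this gives
\[
\|e^\varphi G\|_2\le C\|e^\varphi\varpi\|_2+C_\beta e^{-\beta|z|^2/2}.
\]
By \eqref{energy}, Gronwall's lemma and Lemma~\ref{divcurl} again,
\[
\bigl\|e^{\kappa_1|x-z/2|^2}w(t)\bigr\|_2\le C_\beta e^{-\beta|z|^2/2},\qquad\kappa_1=\kappa(T)\le\gamma/2 .
\]
Now $|u|\le Ce^{-\kappa_1|x|^2}$ and $|x|^2+|x-z/2|^2=2|x-z/4|^2+|z|^2/8$, and similarly for $v$. Therefore
\[
\int\bigl(|u|+|v|+|w|\bigr)|w|\,dx\le C_\beta e^{-\gamma'|z|^2/2},\qquad\gamma'=\beta+\kappa_1/4 .
\]
Since $\kappa_1$ does not depend on $\beta$, we can fix $\beta$ so that $\gamma'>\gamma$. As $U$, $u$ and $v$ satisfy \eqref{DS}, the function
\[
\Gamma_Q(z,t)=\int u(x,t)\odot u^Q(x-z,t)\,dx
\]
obeys
\begin{equation}\label{overlap}
|\Gamma_Q(z,t)|\le Ce^{-\gamma'|z|^2/2}.
\end{equation}
After increasing $C$, this holds for $|z|\le2\ell$ as well.

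\step4{Conclusion.}
For $\zeta\in\mathbb C^3$, the Fourier transform of $\Gamma_Q$ in $z$ is $\widehat u(\zeta,t)\odot Q\widehat u(-Q^T\zeta,t)$. Given $\zeta$, we choose for $Q$ the half-turn about an axis orthogonal to $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Then $-Q^T\zeta=\zeta$.

For nonzero $\eta,\eta'\in\mathbb C^3$, the matrix $\eta\otimes\eta'+\eta'\otimes\eta$ is nonzero and has rank at most two. So it is not a multiple of the identity, and by compactness $|\eta\odot\eta'|\ge c|\eta||\eta'|$. Since \eqref{overlap} is uniform in $Q$, we obtain
\[
|\widehat u(\zeta,t)|\le C\exp\bigl(|\operatorname{Im}\zeta|^2/4\gamma'\bigr),\qquad\zeta\in\mathbb C^3 .
\]

Let $\chi_\epsilon$, $\epsilon\le1$, be a standard mollifier supported in $\{|x|\le\epsilon\}$. Then $|\widehat{\chi_\epsilon}(\zeta)|\le C(1+\epsilon|\zeta|)^{-4}e^{|\operatorname{Im}\zeta|}$. Shifting the inversion integral to $\operatorname{Im}\zeta=2\gamma'x$ gives
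\[
|u*\chi_\epsilon(x)|\le C\epsilon^{-3}e^{-\gamma'|x|^2+2\gamma'|x|}.
\]
On the other hand, by (L3), $|u(x)-u*\chi_\epsilon(x)|\le C_{\beta'}\,\epsilon\,e^{-\beta'|x|^2}$ for all $\beta'<\gamma$. We take $\epsilon=\exp(-(\gamma'-\gamma)|x|^2/4)$. It follows that $e^{\beta''|x|^2}u$ is bounded on $\R^3\times[0,T]$ for every $\beta''<\gamma+(\gamma'-\gamma)/4$. This contradicts the definition of $\gamma$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th1}}

\step1{The formula and the regularity of $I$.}
Formula \eqref{law} follows from Lemma~\ref{lemI}, from $R(0)=0$, and from \eqref{spec} applied to $X=K(\cdot,t)$ at $k=0$.

The function $R$ is Lipschitz in $t$, uniformly in $(\mu,Q,\sigma)$. By Section~\ref{secflow}, its derivative $\int\delta(u\otimes u)^\circ dx$ extends holomorphically to a complex neighborhood of each $t\in(0,T)$. The neighborhood and the bound on the extension are independent of $(\mu,Q,\sigma)$. Hence $I$ is continuous on $[0,T]$ and analytic on $(0,T)$.

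Suppose now that $I$ is constant on some subinterval. Then it is constant on $[0,T]$, so $\|R(t)\|_*=0$ for all $t$. Decreasing $T$, we may assume that $T\le c_0(\sup|a|)^{-2}$. We have to show that $a=0$ almost surely.

\step2{Almost all finite configurations are balanced.}
Almost surely $R(t)=0$ for all rational $t$, and so for all $t$. We differentiate in $t$ and use (H1). For $\lambda$-almost every $y$ and almost every realization $\mu$ of $\Pi$, we get
\begin{equation}\label{addone}
\int D_y(u\otimes u)^\circ[\mu](x,t)\,dx=0\qquad\text{for all }t\in[0,T].
\end{equation}
Fix $n\ge0$ and an integer $L$. With positive probability, $\Pi$ has exactly $n$ points over $\{|z|\le L\}$. On this event these points are independent and uniformly distributed, and independent of the remaining ones.

Hence the following is true for $\lambda^{n+1}$-almost every $(y_1,\dots,y_n,y)$. For every large integer $L$, there is a configuration $\nu_L$ over $\{|z|>L\}$ such that \eqref{addone} holds for $\mu=\delta_{y_1}+\dots+\delta_{y_n}+\nu_L$. We let $L\to\infty$. The integrands converge pointwise by (H2) and (L2), and they are dominated by (L1). So \eqref{addone} holds for $\mu=\delta_{y_1}+\dots+\delta_{y_n}$.

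By (H1), $a[0]$ is constant and rotation invariant, hence zero. Induction on $n$ now shows that $a[\delta_{y_1}+\dots+\delta_{y_n}]$ is balanced for $\lambda^n$-almost every $(y_1,\dots,y_n)$.

\step3{Application of Lemma~\ref{key}.}
Assume that $a$ is not almost surely zero. By homogeneity, $a(0)\neq0$ with positive probability. Let $\mu_n$ consist of $n$ independent uniform points over $\{|z|\le r\}$. By (H2), there is an $n$ for which $a[\mu_n]$ is not almost surely zero.

This random field takes its values in the separable Banach space of continuous fields supported in $\{|x|\le2r\}$. Choose $b\ne0$ in the support of its law. By (H3), $b$ is smooth and divergence-free, and $\|b\|_\infty\le\sup|a|$.

Let $\sum_jg_jb$ be any arrangement of $b$, with $\ell=2r$, and let the $\mu^j$ be independent copies of $\mu_n$. By (H1) and (H2),
\[
a\Bigl[\sum_jg_j\mu^j\Bigr]=\sum_jg_j\,a[\mu^j].
\]
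By Step~2 this datum is almost surely balanced. For every $\epsilon>0$, it is uniformly within $\epsilon$ of $\sum_jg_jb$ with positive probability. By (L1), $\sum_jg_jb$ is balanced. This contradicts Lemma~\ref{key}, and the proof of Theorem~\ref{th1} is complete. \hfill$\Box$

\subsection{Explicit examples}\label{secex}

Let $b$ be smooth, divergence-free and supported in $\{|x|\le\ell\}$. Call a point of $\mu$ \emph{isolated} if no other point has its position within distance $2\ell$ of its own. The hard-core rule
\begin{equation}\label{gas}
a[\mu]=\sum_{(z,Q,\sigma)\ \text{isolated in}\ \mu}b^Q(\cdot-z)
\end{equation}
satisfies (H1)--(H3), with $r=3\ell$. By Lemma~\ref{lemI},
\[
I(t)=I(0)+\frac65\,t^2\,\Bigl\|\int\delta(a\otimes a)^\circ dx\Bigr\|_*^2+o(t^2).
\]
The eddies do not overlap. So the coefficient of $t^2$ is positive if and only if $\int(b\otimes b)^\circ dx\ne0$.

Let $\chi\in C_c^\infty(\R^3)$ be radial and nonzero. For $b=\curl(\chi e_3)$ the coefficient is positive, as predicted in \cite{PR,BP}. Take instead
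\[
b=\nabla\chi\times\nabla(x_1x_2x_3).
\]
This field is invariant under the rotations of a regular tetrahedron, so that $\int(b\otimes b)^\circ dx=0$ and $I(t)=I(0)+o(t^2)$. Theorem~\ref{th1} shows that $I$ is still not conserved.

\section{Prescribing the evolution of the integral}\label{sec3}

We prove Theorem~\ref{th2} with the rule \eqref{gas} at low density. The eddy is designed by a technique of Brandolese \cite{Br09}: for small amplitudes, the matrix $\int_0^t\!\int u\otimes u$ is governed by the heat flow, and wave packets turn it into an exponential sum with free coefficients.

\step1{The linear problem.}
For a divergence-free $b\in L^2$, let
\[
K^{\rm lin}_b(t)=\int_0^t\!\!\int(e^{s\Delta}b\otimes e^{s\Delta}b)^\circ\,dx\,ds
=\frac1{(2\pi)^3}\int\frac{1-e^{-2t|\xi|^2}}{2|\xi|^2}\,\bigl(\widehat b\otimes\overline{\widehat b}\,\bigr)^\circ d\xi .
\]
The map $b\mapsto K_b^{\rm lin}$ is continuous from $L^2$ to $C([0,T])$. Fix a diagonal traceless matrix $S_0$ with $|S_0|=1$. By the Weierstrass theorem in the variable $e^{-2t}$, the function $\sqrt h$ is a uniform limit on $[0,T]$ of sums $\sum_{j=1}^Nc_j(1-e^{-2jt})$.

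Since the identity has zero traceless part, we can write $c_jS_0=\sum_{l=1}^3d_{jl}(e_l\otimes e_l)^\circ$ with $d_{jl}\ge0$. Choose $\alpha_{jl}\perp e_l$ with $|\alpha_{jl}|^2=j$, so that the points $\pm\alpha_{jl}$ are all distinct. Let $\phi_n$ be smooth, real, even and supported in $\{|\xi|\le1/n\}$, with $2\int\phi_n^2=(2\pi)^3$. Consider the real divergence-free fields $f_n$ given by
\[
\widehat{f_n}(\xi)=\sum_{j,l}\sqrt{2j\,d_{jl}}\;\bigl(\phi_n(\xi-\alpha_{jl})+\phi_n(\xi+\alpha_{jl})\bigr)P(\xi)e_l .
\]
For large $n$ the supports of the terms are disjoint. Thus $K_{f_n}^{\rm lin}(t)\to\sum_jc_j(1-e^{-2jt})S_0$, uniformly in $t$.

Each $f_n$ equals $\Delta\curl\psi$ for some $\psi\in\mathcal S$, because $\widehat{f_n}$ vanishes near the origin. Truncating $\psi$, we obtain a field $b_1=\Delta\curl\psi_1$, with $\psi_1\in C_c^\infty$, such that
\begin{equation}\label{lin}
\bigl|\,|K^{\rm lin}_{b_1}(t)|^2-h(t)\bigr|<\epsilon/3\qquad\text{on }[0,T].
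\end{equation}

\step2{One eddy of small amplitude.}
Write $A_b=\int b\otimes x\,dx$, so that $A_{b_1}=0$. Choose $b_2=\curl\psi_2$, with $\psi_2\in C_c^\infty$ and $|A_{b_2}|^2=3/5$. We set $b=\eta b_1+\eta^2b_2$. Let $u_b$ be the solution with datum $b$, and let $K_b(t)=\int_0^t\!\int(u_b\otimes u_b)^\circ dx\,ds$.

For small $\eta$, Lemma~\ref{loc} gives $|u_b|\le C\eta m$ on $[0,T]$, and then $|u_b-\eta e^{t\Delta}b_1|\le C\eta^2m$. Hence $K_b=\eta^2K_{b_1}^{\rm lin}+O(\eta^3)$, while $A_b=\eta^2A_{b_2}$. By \eqref{lin}, for small $\eta$,
\begin{equation}\label{one}
\Bigl|\frac35\,\frac{|K_b(t)|^2}{|A_b|^2}-h(t)\Bigr|<2\epsilon/3\qquad\text{on }[0,T].
\end{equation}

Choose $\ell$ so that $\psi_1$ and $\psi_2$ are supported in $\{|x|\le\ell\}$, and define $a[\mu]$ by \eqref{gas}. Each $a[\mu]$ is the curl of a field bounded by $C\eta$, so that $\|a[\mu]\|_{BMO^{-1}}\le C\eta$. By the theorem of Koch and Tataru \cite{KT}, data that are small in $BMO^{-1}$ have global solutions with $|u|\le Ct^{-1/2}\|a\|_{BMO^{-1}}$. Together with the local bound, this shows that all times are admissible when $\eta$ is small. We now fix $\eta$.

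\step3{The dilute limit.}
Suppose that $\mu$ has no point over $\{|z|\le L\}$, with $L$ large. Then $A=QA_bQ^T$. By (L1) and (L2),
\[
R(t)=QK_b(t)Q^T+o(1)\qquad\text{as }L\to\infty,
\]
uniformly in $t\le T$ and in such $\mu$. For fixed $L$, the probability of this event tends to one as $\rho\to0$. Moreover, $A$ and $R$ are bounded independently of $\mu$ and $\rho$. Lemma~\ref{lemI} and the two inequalities in \eqref{form} give
\[
\rho^{-1}I(t)\longrightarrow2|A_b|^2+\tfrac65|K_b(t)|^2\qquad\text{as }\rho\to0,
\]
uniformly on $[0,T]$. In view of \eqref{one}, any sufficiently small $\rho$ has the properties stated in Theorem~\ref{th2}. \hfill$\Box$

\end{document}
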